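# Gelfand–Graev modules beyond multiplicity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bernstein components of the Gelfand–Graev representation of a reductive $p$-adic group are known as Hecke algebra modules when the cuspidal support has a unique Whittaker model. We remove this hypothesis for all inner forms of general linear groups and for all odd special orthogonal groups. For $\mathrm{GL}_N(D)$ we deduce which irreducible representations have a Whittaker model and which have a unique one, answering two questions of Prasad. For orthogonal groups we treat, more generally, Bessel models with cuspidal datum.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$. Representations are smooth and complex, and cuspidal representations are irreducible. Let $G$ be a connected reductive $F$-group, $U$ the unipotent radical of a minimal parabolic subgroup, and $\psi$ a non-degenerate character of $U$. The Gelfand–Graev representation is $\mathcal W=\operatorname{c-ind}_U^G\psi$.

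### Previous results

Chan and Savin identified a Bernstein component $\mathcal W_{\mathfrak s}$ with the Hecke algebra module induced from the sign character of the finite Hecke algebra. They did this for the Iwahori block of a split group [CS1] and for all blocks of $\mathrm{GL}_N(F)$ [CS2]. Bakić and Savin [BS] treated the generic blocks of split $\mathrm{SO}(2N+1)$, and later those of other classical groups.

The most general result is due to Opdam and Solleveld [OS]; see also [Lu]. It allows any $G$, but requires the block to be *simply generic*: its cuspidal support must have a one-dimensional space of Whittaker functionals. This covers every generic block of a quasi-split group, but it already fails for $\mathrm{GL}_2(D)$ and for non-split $\mathrm{SO}(5)$.

For $\mathrm{GL}_N(D)$, the Whittaker dimensions of certain Speh representations were found by Cai [Ca] and Nadimpalli–Sheth [NS]. Modules with higher multiplicity have been computed for certain blocks of covering groups [GGK, Zo]. Chan and Savin [CS3] computed the Iwahori component of a special Bessel model of split $\mathrm{SO}(2N+1)$.

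### Inner forms of general linear groups

Let $D$ be a central division $F$-algebra of dimension $d^2$. For a finite-length representation $\pi$ of $\mathrm{GL}_N(D)$, put $w(\pi)=\dim\pi_{U,\psi}$.

Let $\rho$ be a cuspidal representation of $\mathrm{GL}_m(D)$. Its Jacquet–Langlands transfer is a generalized Steinberg representation built from a cuspidal representation $\rho_0$ of some $\mathrm{GL}_f(F)$. Put
$$k=k(\rho)=\gcd(f,d).$$
Let $Z_n(\rho)$ be the Zelevinsky representation of a segment of length $n$ starting at $\rho$. Put $a_n=w(Z_n(\rho))$ and $a_0=1$.

The block of $\rho^{\otimes n}$ is the module category of the affine Hecke algebra $\mathcal H_n$ of $\mathrm{GL}_n$, with a parameter $q$ depending only on $\rho$ [SS, He]. We normalize the equivalence so that the generators $T_i$ act on $Z_n(\rho)$ by $q$. For a partition $\lambda$ of $n$, let $H_\lambda\subset\mathcal H_n$ be the finite Hecke algebra of the Young subgroup $S_\lambda$. Let $m_\lambda$ be the monomial symmetric function and $\ell(\lambda)$ the number of parts.

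**Theorem A.** *There are positive real numbers $\gamma_1,\dots,\gamma_k$, with product $1$, such that*
$$\sum_{n\ge0}a_nt^n=\prod_{i=1}^k(1+\gamma_it).$$
*For every $n$, the component of $\mathcal W$ in the block of $\rho^{\otimes n}$ is isomorphic to*
$$\bigoplus_{\lambda\vdash n,\ \ell(\lambda)\le k}\big(\mathcal H_n\otimes_{H_\lambda}\operatorname{sgn}\big)^{\oplus\, m_\lambda(\gamma_1,\dots,\gamma_k)}.\tag{1}$$
*The multiplicities are positive integers. In an arbitrary block of $\mathrm{GL}_N(D)$, the component of $\mathcal W$ is the outer tensor product of the modules (1) for the inertial classes that occur.*

**Corollary A1.** *Let $\pi=Z(\mathfrak m)$ be an irreducible representation of $\mathrm{GL}_N(D)$, in the Zelevinsky classification.*

1. *$w(\pi)\neq0$ if and only if every segment of $\mathfrak m$ has length at most $k(\rho)$, where $\rho$ is a member of that segment.*
2. *$w(\pi)=1$ if and only if every segment has length exactly $k(\rho)$. In particular, a cuspidal representation has a unique Whittaker model if and only if $\gcd(f,d)=1$.*

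These are the classifications requested in [Pr, Questions 3 and 4]. By part 2, the previously known case of Theorem A is exactly $k=1$.

The $k-1$ integers $a_1,\dots,a_{k-1}$ determine (1) for all $n$. We do not give a general closed formula for them, but here are two explicit cases.

- If $k=2$, the multiplicity of $\lambda=(a,b)$ is $1$ for $a=b$ and $c_{a-b}$ for $a>b$. Here $c_0=2$, $c_1=w(\rho)$ and $c_{j+1}=w(\rho)c_j-c_{j-1}$. With $k=1$, this covers all blocks when $D$ is a quaternion algebra.
- If $w(\rho)=k$, as for depth-zero representations of $D^\times$, the arithmetic–geometric mean inequality forces all $\gamma_i=1$.

### Odd orthogonal groups

Let $G=\mathrm{SO}(V)$, where $V$ is any quadratic space of odd dimension. Let $W\subset V$ be an even-dimensional non-degenerate subspace, other than a hyperbolic plane, with $W^\perp$ split. Let $S=\mathrm{SO}(W)\ltimes N$ be the Bessel subgroup and $\xi$ its Bessel character [GGP]. For a cuspidal representation $\tau$ of $\mathrm{SO}(W)$, put
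$$\mathcal B_\tau=\operatorname{c-ind}_S^G(\tau\otimes\xi).$$
For $W=0$ this is the Gelfand–Graev representation of the split group.

Write $(\phi_\pi,\eta_\pi)$ for enhanced Langlands parameters, normalized as in [GGP, Wa]. Write $S_a$ for the $a$-dimensional irreducible representation of $\mathrm{SL}_2$. For $M$ symplectic and $M'$ orthogonal of even dimension, put
$$\mathcal E(M,M')=\varepsilon(\tfrac12,M\otimes M')\,\det M'(-1)^{\dim M/2}\in\{\pm1\}.$$
Say that a tempered representation $\pi$ of a group in the Witt tower of $G$ *matches* $\tau$ if
$$\eta_\pi(M)=\mathcal E(M,\phi_\tau),\qquad \eta_\tau(M')=\mathcal E(\phi_\pi,M')$$
for all irreducible symplectic $M\subset\phi_\pi$ and all even-dimensional $M'\subset\phi_\tau$.

A block $\mathfrak s$ of $G$ has cuspidal datum $\bigotimes_\rho\rho^{\otimes n_\rho}\otimes\sigma$. Here $\sigma$ is a cuspidal representation of an orthogonal group, and the $\rho$ are unitary cuspidal representations of general linear groups, distinct up to unramified twist and duality. The Hecke algebra is $\mathcal H=\bigotimes_\rho\mathcal H_\rho$ [He; BS, §2.5]. With $n=n_\rho$, the factors are as follows.

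- If $\rho$ has no self-dual unramified twist, then $\mathcal H_\rho=\mathcal H_n$.
- Otherwise it has two, $\rho^+$ and $\rho^-$. Let $\alpha_+\ge\alpha_-\ge0$ be the points at which $\nu^{\alpha_\pm}\rho^\pm\rtimes\sigma$ reduces, where $\nu=|\det|$. Then $\mathcal H_\rho$ has type $\tilde C_n$, with generators $T_0,\dots,T_n$ and parameters
$$q_0=q^{\alpha_+-\alpha_-},\quad q,\ \dots,\ q,\quad q_n=q^{\alpha_++\alpha_-}.$$

In the second case, for $j\in\{0,n\}$, let $I_j(c)$ be the module induced from the character $T_1,\dots,T_{n-1}\mapsto-1$, $T_j\mapsto c$ of the subalgebra these elements generate. Define
$$\epsilon_\pm=\begin{cases}-1&\text{if }\alpha_\pm>0\text{ and }\rho^\pm\otimes S_{2\alpha_\pm}\subset\phi_\tau,\\ +1&\text{if }\alpha_\pm>0\text{ and }\rho^\pm\otimes S_{2\alpha_\pm}\not\subset\phi_\tau,\\ \mathcal E(\rho^\pm,\phi_\tau)&\text{if }\alpha_\pm=0.\end{cases}$$

**Theorem B.** *Normalize the generators as in §6; the normalization is independent of $(W,\tau)$. Then $(\mathcal B_\tau)_{\mathfrak s}=0$ unless $\sigma$ matches $\tau$. If it does, then $(\mathcal B_\tau)_{\mathfrak s}\cong\bigotimes_\rho\Pi_\rho$. In type $A$, the factor is $\Pi_\rho=\mathcal H_n\otimes_{H_{(n)}}\operatorname{sgn}$. In type $\tilde C_n$, it is given by this table:*

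| $(\epsilon_+,\epsilon_-)$ | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|
| $\Pi_\rho$ | $I_n(-1)$ | $I_n(q_n)$ | $I_0(-1)$ | $I_0(q_0)$ |

The case $W=0$ is the main theorem of [BS]. Other choices of $W$ reach non-generic blocks, and they also give the Gelfand–Graev representation of the non-split group.

Indeed, if $G$ is non-split, every pair $(U,\psi)$ is a Bessel pair $(N,\xi)$ with $W$ an anisotropic plane. The group $\mathrm{SO}(W)$ is compact and abelian, so induction in stages gives $\mathcal W=\bigoplus_\chi\mathcal B_\chi$, summed over its characters.

**Corollary B1.** *For non-split $\mathrm{SO}(2N+1)$ and every block $\mathfrak s$, the module $\mathcal W_{\mathfrak s}$ is the direct sum of the modules in Theorem B, over the characters $\tau=\chi$ of $\mathrm{SO}(W)$ that $\sigma$ matches.*

Theorem B uses the local Langlands correspondence and the tempered Gross–Prasad theorem. Theorem A uses neither. To prove it, we first show that $\mathcal W_{\mathfrak s}$ and (1) have the same multiplicity for every simple quotient (§3). This alone does not give an isomorphism over an affine Hecke algebra. We obtain the isomorphism from a cancellation theorem (§4), applied one stratum at a time (§5).

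## 2. Preliminaries

**Lemma 1.** *Let $H$ be an algebra that is finite over a finitely generated central $\mathbb C$-subalgebra $Z$. Let $\Pi$ be a finitely generated $H$-module such that $\operatorname{Hom}(\Pi,-)$ is exact on finite-dimensional modules. Then $\Pi$ is projective.*

*Proof.* Choose a surjection $H^a\to\Pi$. By hypothesis it splits modulo every power of every maximal ideal of $Z$. The splittings form inverse systems of non-empty finite-dimensional affine spaces, so they can be chosen compatibly. The extension class therefore vanishes after completion at every maximal ideal, and hence is zero. ∎

We also use the Quillen–Suslin–Swan theorem [Sw]: finitely generated projective modules over $K[t_1,\dots,t_a,u_1^{\pm1},\dots,u_b^{\pm1}]$ are free when $K$ is a field.

### Zelevinsky's classification

The algebra $\mathcal H_n$ has generators $T_i$ and $X_j^{\pm1}$, with $(T_i-q)(T_i+1)=0$ and $T_iX_{i+1}T_i=qX_i$. Here $q$ is a prime power. Write $\times$ for parabolic induction. A segment $\Delta=(z_\Delta,q^{-1}z_\Delta,\dots,q^{1-l}z_\Delta)$ of length $|\Delta|=l$ defines a character $Z(\Delta)$ of $\mathcal H_l$, with this weight and with $T_i\mapsto q$.

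We recall the following from [Ze, §§6–7]. Fix a total order on segments in which no segment precedes, in Zelevinsky's sense, a later one. For a multisegment $\mathfrak m$, let $\zeta(\mathfrak m)$ be the product of the $Z(\Delta)$ in this order, and $\zeta'(\mathfrak m)$ the product in the reverse order.

- The socle of $\zeta(\mathfrak m)$ and the cosocle of $\zeta'(\mathfrak m)$ are the same simple module $Z(\mathfrak m)$, which occurs once in each. This classifies the simple modules.
- Every other constituent is a $Z(\mathfrak n)$, where $\mathfrak n$ is obtained from $\mathfrak m$ by repeatedly replacing two linked segments by their union and intersection.
- The Grothendieck ring of finite-dimensional modules is the polynomial ring on the $Z(\Delta)$.

Let $y_\mu\in H_\mu$ be the sign idempotent, so that $\mathcal H_n\otimes_{H_\mu}\operatorname{sgn}=\mathcal H_ny_\mu$. For a finite-dimensional module $L$, put
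$$\operatorname{ch}L=\sum_{\mu\vdash n}\dim(y_\mu L)\,m_\mu.$$
This is the Frobenius characteristic of $L|_{H_{(n)}}$, twisted by sign. Thus $\operatorname{ch}$ is multiplicative, its values are Schur-positive, and $\operatorname{ch}Z(\Delta)$ is the elementary symmetric function $e_{|\Delta|}$. Every Schur function $s_\lambda$ is a value of $\operatorname{ch}$, because the inclusion $H_{(n)}\subset\mathcal H_n$ has a retraction, given by $X_n\mapsto1$.

The *type* of $\mathfrak m$ is the partition $\lambda$ with $\lambda_j=\#\{\Delta\in\mathfrak m:|\Delta|\ge j\}$. Then $\operatorname{ch}\zeta(\mathfrak m)$ is $m_\lambda$ plus terms lower in the dominance order. The union–intersection operation strictly lowers the type. Hence
$$y_\mu Z(\mathfrak m)\ne0\ \Rightarrow\ \mu\le\lambda,\qquad \dim y_\lambda Z(\mathfrak m)=\dim y_\lambda\zeta(\mathfrak m)=1.\tag{2}$$

### The strata

List the partitions of $n$ as $\lambda^1,\lambda^2,\dots$ in an increasing order refining dominance. Put
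$$\mathcal H^{(i)}=\mathcal H_n/(y_{\lambda^j}:j>i).$$
The last of these algebras is $\mathcal H_n$, and $\mathcal H^{(0)}=0$ because $y_{(1^n)}=1$.

Multisegments of type $\lambda$ are the closed points of the spectrum of
$$B_\lambda=\bigotimes_j B_{\lambda,j},\qquad B_{\lambda,j}=\mathbb C[z_\Delta^{\pm1}:|\Delta|=j]^{\rm sym}.$$
Each non-trivial factor has the form $\mathbb C[t_1,\dots,t_{r-1},t_r^{\pm1}]$, with $r=\lambda_j-\lambda_{j+1}$. We need the following weak form of the affine cell structure of [KX], and include a direct proof.

**Lemma 2.** *Let $\lambda=\lambda^i$, $y=y_\lambda$ and $C=y\mathcal H^{(i)}y$. The action of $C$ on the lines $yZ(\mathfrak m)$, for $\mathfrak m$ of type $\lambda$, defines a surjection $C\to B_\lambda$ with nilpotent kernel.*

*Proof.* Fix the lengths of the segments and their order. The product of the $Z(\Delta)$ then acts on a fixed vector space, by matrices that are Laurent polynomials in the $z_\Delta$. The matrix of $y$ is constant. By (2), its image is a line isomorphic to $yZ(\mathfrak m)$. So each element of $C$ acts by a Laurent polynomial that depends only on $\mathfrak m$. This defines $C\to B_\lambda$.

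By (2), these lines are all the simple $C$-modules. The kernel is therefore the Jacobson radical of $C$. It is nilpotent because $C$ is finite over a finitely generated central subalgebra.

For $r\in\mathbb Z$, let $p_{j,r}$ be the sum of the $X_a^r$ over the $j$-th block of $\lambda$. It commutes with $y$. Restrict $\zeta(\mathfrak m)$ to $\mathcal H_{\lambda_1}\otimes\mathcal H_{\lambda_2}\otimes\cdots$. The terms of the Mackey filtration are indexed by the ways of cutting each segment into consecutive, possibly empty pieces, the $j$-th piece going to the $j$-th block.

The idempotent $y$ kills a term unless every piece has length at most one. By the definition of $\lambda$ there is only one such term: block $j$ receives the $j$-th entry of every segment of length at least $j$. Thus $yp_{j,r}$ maps to
$$q^{(1-j)r}\sum_{|\Delta|\ge j}z_\Delta^r.$$
Taking differences gives all the power sums $\sum_{|\Delta|=j}z_\Delta^r$ with $r\in\mathbb Z$. These generate $B_\lambda$. ∎

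## 3. Whittaker dimensions for $\mathrm{GL}_N(D)$

We use the following results.

**(a)** [BH] Each component $\mathcal W_{\mathfrak s}$ is finitely generated. The Jacquet module of $\mathcal W$ along the opposite of a standard parabolic subgroup is the Gelfand–Graev representation of the Levi subgroup.

**(b)** [HV, §1] For $\pi$ of finite length there are unique integers $c_\pi(\mu)$, indexed by $\mu\vdash N$, such that $\pi=\sum_\mu c_\pi(\mu)\operatorname{Ind}_{P_\mu}^G1$ on a small compact open subgroup. Here $P_\mu$ is the standard parabolic subgroup with block sizes $\mu$. One has $c_\pi(1^N)=w(\pi)$. For Badulescu's transfer $\mathrm{LJ}$ from $\mathrm{GL}_{Nd}(F)$, one has $c_{\mathrm{LJ}(\pi')}(\mu)=\pm c_{\pi'}(d\mu)$.

**(c)** [MW, §II.2; HV] For $\pi'=Z_l(\rho_0)$, the support of $c_{\pi'}$ has least element $(l^f)$, with coefficient $1$.

**(d)** [Ba] With $s=d/k$, one has $f=mk$ and $\mathrm{LJ}(Z_{ns}(\rho_0))=\pm Z_n(\rho)$, up to unramified twist. The last identity is the correspondence of discrete series combined with the compatibility of $\mathrm{LJ}$ with the Aubert involution.

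For admissible $\pi$, the space $\operatorname{Hom}_G(\mathcal W,\pi)$ is dual to $(\pi^\vee)_{U,\psi^{-1}}$. It is therefore exact in $\pi$. Its dimension is $w(\pi)$, since the expansion in (b) is unchanged by contragredients. By (a) and Lemma 1, the $\mathcal H_n$-module $\Pi_n$ corresponding to $\mathcal W$ is finitely generated and projective.

By (a) and Frobenius reciprocity, $w(\pi_1\times\pi_2)=w(\pi_1)w(\pi_2)$. The equivalences with Hecke algebra modules respect parabolic induction. So we may regard $w=\dim\operatorname{Hom}(\Pi_n,-)$ as a ring homomorphism on the Grothendieck ring of §2, with $w(Z(\Delta))=a_{|\Delta|}$.

**Proposition 3.** *The first assertion of Theorem A holds, and*
$$w(L)=(\operatorname{ch}L)(\gamma_1,\dots,\gamma_k)\tag{3}$$
*for every finite-dimensional module $L$. If $\mathfrak m$ has type $\lambda$, then $w(Z(\mathfrak m))=0$ when $\ell(\lambda)>k$, and*
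$$w(Z(\mathfrak m))\ge\lambda_1-\lambda_k+1\qquad\text{when }\ell(\lambda)\le k.\tag{4}$$

*Proof.* We begin by comparing germs, as in [Ca]. By (b) and (d),
$$a_n=\pm c_{Z_{ns}(\rho_0)}(d^{nm}).$$
By (c), this vanishes if the number of parts $nm$ exceeds $f$, that is, if $n>k$. For $n=k$ we have $ns=d$ and $nm=f$. Hence $a_k=1$.

Let $\varphi$ be the ring homomorphism from integral symmetric functions to $\mathbb Z$ with $\varphi(e_n)=a_n$. Then $w=\varphi\circ\operatorname{ch}$, since the two sides agree on the generators $Z(\Delta)$. Every Schur function is a value of $\operatorname{ch}$, so $\varphi$ is non-negative on Schur functions, and hence on skew Schur functions.

By the dual Jacobi–Trudi identity, all minors of the Toeplitz matrix $(a_{j-i})$ are non-negative. The Aissen–Schoenberg–Whitney theorem [ASW] says that the polynomial $\sum a_nt^n$ then has only negative real roots. This gives the $\gamma_i$, whose product is $a_k=1$. Now $\varphi$ is evaluation at $\gamma$, which proves (3). In particular $m_\mu(\gamma)$ is an integer, positive if $\ell(\mu)\le k$ and zero otherwise.

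If $\ell(\lambda)>k$, some segment is longer than $k$, so $w(\zeta(\mathfrak m))=0$. Suppose $\ell(\lambda)\le k$. By (2) and Schur positivity, $s_\lambda$ occurs in $\operatorname{ch}Z(\mathfrak m)$. Since $\prod\gamma_i=1$, the arithmetic–geometric mean inequality gives $m_\mu(\gamma)\ge m_\mu(1^k)$ for every $\mu$. Therefore
$$w(Z(\mathfrak m))\ge s_\lambda(\gamma)\ge s_\lambda(1^k).$$
The last number is the dimension of the irreducible $\mathrm{GL}_k(\mathbb C)$-module of highest weight $\lambda$. The string through $\lambda$ in the direction of the highest root contains $\lambda_1-\lambda_k+1$ weights, which gives (4). ∎

**Proposition 4.** *Suppose that all segments of $\mathfrak m$ have length at most $k$, and that $|\Delta|=k$. Then $w(Z(\mathfrak m+\Delta))=w(Z(\mathfrak m))$.*

*Proof.* For any $\mathfrak n$, a non-zero map $\zeta'(\mathfrak n)\to\zeta(\mathfrak n)$ has image $Z(\mathfrak n)$. Indeed, the image has $Z(\mathfrak n)$ as both socle and cosocle, and this module occurs only once.

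Call a map a *$w$-isomorphism* if $w$ vanishes on its kernel and cokernel. Such maps are stable under composition and under products with other modules. For any segment $\Delta'$, a non-zero map $\zeta'(\Delta+\Delta')\to\zeta(\Delta+\Delta')$ is a $w$-isomorphism. It is an isomorphism if the segments are unlinked. If they are linked, the other constituent involves $\Delta\cup\Delta'$, which is longer than $k$.

Write $\zeta(\mathfrak m+\Delta)=A\times Z(\Delta)\times B$, so that $\zeta(\mathfrak m)=A\times B$. Let $A'$ and $B'$ be the reversed products. Consider
$$B'\times Z(\Delta)\times A'\longrightarrow B'\times A'\times Z(\Delta)\longrightarrow A\times B\times Z(\Delta)\longrightarrow A\times Z(\Delta)\times B.$$
The outer arrows move $Z(\Delta)$ past one segment at a time, using the maps just described. They are $w$-isomorphisms. The middle arrow is induced by a non-zero map $\zeta'(\mathfrak m)\to\zeta(\mathfrak m)$, so its image is $Z(\mathfrak m)\times Z(\Delta)$.

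Let $L$ be the image of the composite. Applying the exact functor $\operatorname{Hom}(\Pi_n,-)$ gives
$$w(L)=w(Z(\mathfrak m))\,a_k=w(Z(\mathfrak m)).$$
This is positive by (4), so the composite is a non-zero map $\zeta'(\mathfrak m+\Delta)\to\zeta(\mathfrak m+\Delta)$. Hence $L=Z(\mathfrak m+\Delta)$. ∎

*Proof of Corollary A1.* An irreducible representation is the product of its parts supported on distinct inertial classes, so we may assume there is only one class. Part 1 is contained in Proposition 3. If $w(\pi)=1$, then (4) forces $\lambda_1=\lambda_k$, so all segments have length $k$. The converse follows from Proposition 4. ∎

## 4. A cancellation theorem

Let $R$ be a finitely generated commutative $\mathbb C$-algebra. Let $B$ be obtained from $R$ by adjoining finitely many polynomial and Laurent variables. Call a function on the closed points of $\operatorname{Spec}B$ *large* if it depends only on the image point in $\operatorname{Spec}R$ and is everywhere at least $\max(2,\dim R+1)$.

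We use two results on the elementary group $E_r(B)$.

- **Suslin** [Su, §7; Li, Theorem 2.6]. If $r\ge\max(3,\dim R+2)$, then $E_r(B)$ acts transitively on unimodular columns of length $r$.
- **Tits** [Ti]. Let $I$ be an ideal and $r\ge3$. The normal closure $E_r(B,I^2)$ in $E_r(B)$ of the elementary matrices with off-diagonal entry in $I^2$ lies in the group generated by those with off-diagonal entry in $I$.

The next proof adapts the method of Lindel [Li] and Dhorajia–Keshari [DK] to a pairing whose rank may vary.

**Lemma 5.** *Let $\Gamma$ be a matrix over $B$ whose rank function is large. Let $b\in B$, and let $v$ be a column such that $b$ and the entries of $\Gamma v$ generate $B$. Then $(b,v)$ can be carried to $(1,0)$ by moves*
$$\text{(I) }(b,v)\mapsto(b,v+bx),\qquad\text{(II) }(b,v)\mapsto(b+h\Gamma v,v),$$
*where $x$ is any column and $h$ is any row over $B$.*

*Proof.* The moves preserve the condition on $(b,v)$. The hypotheses pass to quotients of $R$, and moves lift from these quotients. By Noetherian induction we may assume the lemma for every proper quotient of $R$.

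*Case 1: $R$ has a nilpotent element $s\ne0$.* By induction, arrange that $(b,v)\equiv(1,0)$ modulo $s$. Then $b$ is a unit, and (I) gives $(b,0)$. For any $x$ and any $h\equiv0$ modulo $s$, there are moves
$$(b,0)\to(b,x)\to(b+h\Gamma x,x)\to(b+h\Gamma x,0).$$
The entries of $\Gamma$ generate $B$, so $1-b$ is a sum of such terms $h\Gamma x$. Repeating these moves gives $(1,0)$.

*Case 2: $R$ is reduced.* Choose $s\ne0$ in $R$ such that $R_s$ is a domain and $\Gamma$ has constant rank $r$ over $B_s$. The cokernel and image of $\Gamma$ over $B_s$ are then projective. By Quillen–Suslin–Swan over the fraction field of $R_s$, we can shrink $\operatorname{Spec}R_s$ so that the image is free.

There are then matrices $X,Y$ over $B_s$ with $Y\Gamma X=1_r$ and $\Gamma XY\Gamma=\Gamma$. After clearing denominators and replacing $s$ by a power, we have matrices over $B$ with
$$Y\Gamma X=s1_r,\qquad \Gamma XY\Gamma=s\Gamma.$$

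By induction, arrange that $(b,v)\equiv(1,0)$ modulo $s^3$. Write $v=s^3v_1$ and put $c=s^2Y\Gamma v_1\in B^r$. Then $\Gamma Xc=\Gamma v$, so $v=v_0+Xc$ with $\Gamma v_0=0$. The column $(b,c)\in B^{1+r}$ is unimodular, and it has the form $(1+s^2b_1,s^2c_1)$.

We claim that an element of $E_{r+1}(B,s^2B)$ carries $(b,c)$ to $(1,0)$. The ring $R'=R[T]/(T^2-s^2T)$ has the same dimension as $R$. The column $(1+Tb_1,Tc_1)$ over $B'=B\otimes_RR'$ is unimodular, because every maximal ideal contains $T$ or $T-s^2$. By Suslin's theorem, some $g(T)\in E_{r+1}(B')$ carries it to $(1,0)$. Since $g(0)$ fixes $(1,0)$, we may replace $g(T)$ by $g(0)^{-1}g(T)$. Now $g(T)$ is a product of $E_{r+1}(B)$-conjugates of elementary matrices with off-diagonal entry in $TB$. The matrix $g(s^2)$ proves the claim.

Number the coordinates $0,\dots,r$. By Tits's theorem and the identity $e_{ij}(sa)=[e_{i0}(a),e_{0j}(s)]$, the matrix $g(s^2)$ is a product of transformations
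$$(b,c)\mapsto(b,c+bx'),\qquad (b,c)\mapsto(b+sh'c,c).$$
On the pair $(b,v_0+Xc)$, these are the moves (I) with $x=Xx'$ and (II) with $h=h'Y$. We therefore reach $(1,v_0)$, and then $(1,0)$. ∎

**Proposition 6.** *Let $\Lambda$ be a $\mathbb C$-algebra with an idempotent $y$ such that $y\Lambda y=B$, and put $Q=\Lambda y$. For a closed point $x$ of $\operatorname{Spec}B$, let $L_x$ be the simple $\Lambda$-module with $yL_x=\mathbb C_x$. Let $P$ be a projective module such that $\operatorname{Hom}(P,Q)$ and $\operatorname{Hom}(Q,P)$ are finitely generated over $B$. If $x\mapsto\dim\operatorname{Hom}(P,L_x)$ is large, then*
$$P\oplus Q^a\cong P'\oplus Q^a\quad\Longrightarrow\quad P\cong P'.$$

*Proof.* Adding copies of $Q$ to $P$ preserves the hypotheses, so we may assume $a=1$. Choose generators $f_i$ of $\operatorname{Hom}(P,Q)$ and $g_j$ of $\operatorname{Hom}(Q,P)$. Let $\Gamma=(f_ig_j)$, a matrix over $\operatorname{End}Q=B$.

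Let $\pi_x:Q\to L_x$ be a surjection. Since $P$ is projective, $f\mapsto\pi_xf$ maps $\operatorname{Hom}(P,Q)$ onto $\operatorname{Hom}(P,L_x)$. We have $(fg_j)(x)=0$ for all $j$ if and only if $\pi_xf$ kills $yP$. As $L_x$ is simple and $yL_x\neq0$, this means $\pi_xf=0$. Hence
$$\operatorname{rank}\Gamma(x)=\dim\operatorname{Hom}(P,L_x),$$
and Lemma 5 applies to $\Gamma$.

The given isomorphism yields a split injection $(b,\sum_j g_jv_j):Q\to Q\oplus P$ with cokernel $P'$. A retraction shows that $b$ and the entries of $\Gamma v$ generate $B$. Each move of Lemma 5 amounts to composing with a unipotent automorphism of $Q\oplus P$. So an automorphism carries this injection to the standard one, whose cokernel is $P$. ∎

## 5. Proof of Theorem A

Put $\Pi=\Pi_n$, and let $\Pi'$ be the module (1). Both are finitely generated and projective. By (3),
$$\dim\operatorname{Hom}(\Pi',L)=\sum_\lambda m_\lambda(\gamma)\dim y_\lambda L=w(L)=\dim\operatorname{Hom}(\Pi,L)\tag{5}$$
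for every simple module $L$.

The partitions with more than $k$ parts form a lower set for dominance. Choose the order in §2 so that they come first. We prove by induction on $i$ that
$$\mathcal H^{(i)}\otimes_{\mathcal H_n}\Pi\cong\mathcal H^{(i)}\otimes_{\mathcal H_n}\Pi'.$$
This is trivial for $i=0$. Let $\lambda=\lambda^i$. If $\ell(\lambda)>k$, then by (2), (5) and Proposition 3 neither module has a simple quotient, so both are zero.

Assume $\ell(\lambda)\le k$, and put $y=y_\lambda$. Let $J$ be the kernel in Lemma 2. It generates a nilpotent ideal of $\mathcal H^{(i)}$, because $J\mathcal H^{(i)}J=J^2$. Let $\Lambda$ be the quotient by this ideal. Then
$$y\Lambda y=B_\lambda,\qquad \Lambda/I=\mathcal H^{(i-1)},\quad\text{where }I=\Lambda y\Lambda.$$
Isomorphisms of projective modules lift through nilpotent ideals. It therefore suffices to show that $P=\Lambda\otimes\Pi$ and $P'=\Lambda\otimes\Pi'$ are isomorphic.

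Put $Q=\Lambda y$. A finitely generated projective module $K$ with $K=IK$ is a direct summand of a power of $Q$. Since finitely generated projective $B_\lambda$-modules are free,
$$K=IK\quad\Longrightarrow\quad K\cong Q^a\text{ for some }a.\tag{6}$$

*Suppose $\lambda_1=\lambda_k$.* Then $\lambda$ is the least partition of $n$ with at most $k$ parts, so $P/IP=P'/IP'=0$. By (6), both modules are powers of $Q$. Their exponents agree, by (5) applied to a simple module of type $\lambda$.

*Suppose $\lambda_1>\lambda_k$.* By induction, $P'/IP'\cong P/IP$. Lift this isomorphism to a map $P'\to P$, and extend it to a surjection $P'\oplus Q^a\to P$. The surjection splits and is an isomorphism modulo $I$, so (6) applies to its kernel. Thus
$$P'\oplus Q^a\cong P\oplus Q^{a'},$$
and (5) gives $a=a'$.

Let $R=\bigotimes_{j<k}B_{\lambda,j}$, which has dimension $\lambda_1-\lambda_k\ge1$. The ring $B_\lambda=R\otimes B_{\lambda,k}$ is obtained from $R$ by adjoining polynomial and Laurent variables. At the closed point $\mathfrak m$, the function in Proposition 6 is $w(Z(\mathfrak m))$.

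By Proposition 4, this function depends only on the segments of length less than $k$, that is, on the image point in $\operatorname{Spec}R$. By (4), it is at least $\dim R+1\ge2$. So it is large. The finiteness hypotheses hold because $\mathcal H_n$ is finite over its centre. Proposition 6 gives $P\cong P'$, which completes the induction and proves (1).

Finally, consider an arbitrary block. Let $M$ be the standard Levi subgroup with one factor for each inertial class. Parabolic induction from the corresponding block of $M$ is an equivalence [SS, He]. Its inverse is its left adjoint, the appropriate component of the Jacquet functor. Taking the opposite parabolic and using §3(a), we see that $\mathcal W_{\mathfrak s}$ corresponds to a component of the Gelfand–Graev representation of $M$. This is the asserted tensor product. ∎

## 6. Proof of Theorem B

Let $\mathcal A=\bigotimes_\rho\mathcal A_\rho\subset\mathcal H$ be the Bernstein subalgebra, where $\mathcal A_\rho=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}]$. Restriction to $\mathcal A$ corresponds to the Jacquet functor. We arrange that $\nu^x\rho$ in the $i$-th place has weight $X_i=q^{-x}$. In type $\tilde C_n$ we take $\rho=\rho^+$, so that $\nu^x\rho^\pm$ has weight $\pm q^{-x}$. This differs from the convention of [BS] by the Iwahori–Matsumoto involution.

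In type $\tilde C_n$, the relations in [BS, §2.5 and §3.1] give
$$T_0':=(T_1\cdots T_{n-1})^{-1}T_0(T_1\cdots T_{n-1})=\sqrt{q_0q_n}\,X_nT_n^{-1}.$$
The algebra generated by $T_n$ and $X_n^{\pm1}$ therefore has four characters:

| $(T_0',T_n)$ | $(-1,-1)$ | $(q_0,q_n)$ | $(q_0,-1)$ | $(-1,q_n)$ |
|---|---|---|---|---|
| $X_n$ | $q^{-\alpha_+}$ | $q^{\alpha_+}$ | $-q^{-\alpha_-}$ | $-q^{\alpha_-}$ |

We use the following results.

**(e)** [Wa] For irreducible tempered $\pi$, the space $\operatorname{Hom}_G(\mathcal B_\tau,\pi)$ has dimension $1$ if $\pi$ matches $\tau$, and is zero otherwise. Here we use that irreducible representations of $G$ are self-dual.

**(f)** [Ar, Mo, MR] Let $\varrho=\rho^\pm$ and $\alpha=\alpha_\pm$.

- If $\alpha>0$, then $\nu^\alpha\varrho\rtimes\sigma$ has a square-integrable subrepresentation $\delta_\pm$. Its enhanced parameter is obtained from that of $\sigma$ by replacing $\varrho\otimes S_{2\alpha-1}$ by $\varrho\otimes S_{2\alpha+1}$ and keeping all signs. We read $\varrho\otimes S_0$ as zero, with sign $+1$.
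- If $\alpha=0$, then $\varrho$ is symplectic and does not occur in $\phi_\sigma$. The two summands of $\varrho\rtimes\sigma$ have parameter $\phi_\sigma\oplus2\varrho$ and correspond to the two extensions of $\eta_\sigma$. Let $\delta_\pm$ be the one with $\eta(\varrho)=+1$.

**(g)** [BS, Propositions 3.2 and 3.3] An $\mathcal H_\rho$-module that is free of rank one over $\mathcal A_\rho$ is induced from a character of a finite subalgebra. In type $A$ this subalgebra is $H_{(n)}$. In type $\tilde C_n$ it is $\langle T_1,\dots,T_n\rangle$ or $\langle T_0,\dots,T_{n-1}\rangle$.

### Step 1: test representations and normalization

Fix $\rho$. In each of the following expressions, $\theta$ denotes a fixed product of unitary twists, in general position, of the remaining general linear factors of the cuspidal datum. Consider the irreducible tempered representations
$$\pi_0=\theta\rtimes\sigma,\qquad \pi_1=\delta'\times\theta\rtimes\sigma,\qquad \pi_\pm=\theta\rtimes\delta_\pm.$$
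Here $\pi_1$ is defined when $n\ge2$, and $\delta'$ is the square-integrable subrepresentation of $\nu^{1/2}\rho'\times\nu^{-1/2}\rho'$ for a general unitary twist $\rho'$ of $\rho$. The $\pi_\pm$ are defined in type $\tilde C_n$.

The module of $\pi_0$ is coinduced from a character of $\mathcal A$. Each of the others lies at a general point of a single reducibility wall. There the principal series has length two, and its constituents are coinduced from two characters of $\langle\mathcal A,T_1\rangle$ or $\langle\mathcal A,T_n\rangle$, respectively.

The weights show that $\pi_1$ corresponds to a character with $T_1=-1$. When $\alpha_\pm>0$, they likewise show that
$$\pi_+\leftrightarrow(T_0',T_n)=(-1,-1),\qquad \pi_-\leftrightarrow(T_0',T_n)=(q_0,-1).\tag{7}$$

When $\alpha_\pm=0$, the two characters have the same weight, and we impose (7) as a normalization. This is possible for the following reasons.

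- If $\alpha_+=0$, replacing $T_n$ by $-T_n$ preserves the Bernstein presentation and exchanges the two candidates for $\pi_+$.
- If $\alpha_-=0$, then $q_0=q_n$. Formal conjugation by $(X_1\cdots X_n)^{1/2}$ is then an automorphism that fixes $\mathcal A$ and $T_1,\dots,T_{n-1}$ and sends $T_n$ to $T_0'$. It exchanges the two candidates for $\pi_-$ and fixes those for $\pi_+$.

Neither choice involves $(W,\tau)$.

### Step 2: multiplicities

For even-dimensional orthogonal $M'$ we have $\mathcal E(\phi\oplus\phi^\vee,M')=1$. So the factors $\theta$ and $\delta'$ do not affect matching. In particular, $\pi_0$ and $\pi_1$ match $\tau$ exactly when $\sigma$ does.

Suppose that $\sigma$ matches $\tau$. We claim that
$$\pi_\pm\text{ matches }\tau\iff\epsilon_\pm=+1.\tag{8}$$
For $\alpha=0$ this is immediate from (f).

Let $\alpha>0$ and $a=2\alpha-1$. For an irreducible self-dual representation $\varrho'$ of the Weil group, the Clebsch–Gordan rule and the definition of $\varepsilon$-factors give, at the point $\tfrac12$,
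$$\varepsilon(\varrho\otimes\varrho'\otimes S_a\otimes S_b)=\varepsilon(\varrho\otimes\varrho')^{ab}\,c^{\,ab-\min(a,b)}.$$
Here $c$ is the determinant of $-\mathrm{Frob}$ on the inertia invariants of $\varrho\otimes\varrho'$. It equals $-1$ if $\varrho'\cong\varrho$ and $1$ otherwise.

Replacing $a$ by $a+2$ multiplies this expression by $\det(\varrho\otimes\varrho')(-1)^b$. There is an additional sign $-1$ exactly when $\varrho'\cong\varrho$ and $b=a+1$. Take the product over the summands $\varrho'\otimes S_b$ of an even-dimensional $M'\subset\phi_\tau$. The determinants contribute $\det M'(-1)^{\dim\varrho}$, which cancels the change in the second factor of $\mathcal E$. Thus
$$\mathcal E(\varrho\otimes S_{2\alpha+1},M')=(-1)^{[M':\,\varrho\otimes S_{2\alpha}]}\,\mathcal E(\varrho\otimes S_{2\alpha-1},M').$$

The parameter $\phi_\tau$ is discrete, hence multiplicity-free. If it does not contain $\varrho\otimes S_{2\alpha}$, all the matching conditions pass from $\sigma$ to $\delta_\pm$. If it does, the condition for $M=\varrho\otimes S_{2\alpha+1}$ fails. This proves (8).

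### Step 3: reduction to rank one

Let $\Pi$ be the $\mathcal H$-module of $\mathcal B_\tau$. The pair $(G\times\mathrm{SO}(W),S)$ is spherical, and its multiplicities for $\xi$ are finite [GGP, §15]. By [AS, Theorem 3.2], these two properties imply that every Bernstein component of $\operatorname{c-ind}_S^{G\times \mathrm{SO}(W)}\xi$ is finitely generated. This representation has $\mathcal B_\tau\boxtimes\tau^\vee$ as a summand, so $\Pi$ is finitely generated.

For admissible $\pi$,
$$\operatorname{Hom}_G(\mathcal B_\tau,\pi)=\operatorname{Hom}_{\mathrm{SO}(W)}\big((\pi^\vee)_{N,\xi^{-1}},\tau^\vee\big).$$
This is exact in $\pi$, because $\tau$ is cuspidal and $\mathrm{SO}(W)$ has compact centre. By Lemma 1, $\Pi$ is projective over $\mathcal H$, and hence free over $\mathcal A$. Its rank is $\dim\operatorname{Hom}_G(\mathcal B_\tau,\pi_0)$. By (e) and Step 2, the rank is $1$ if $\sigma$ matches $\tau$ and $0$ otherwise.

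Assume now that $\Pi=\mathcal Ag$ has rank one. Let $s$ be a finite simple reflection, with root $Y=X_i/X_{i+1}$ or $Y=X_n$. After inverting the non-zero polynomials in $Y$, the Bernstein relations give
$$T_s=R_s+b_s,\qquad b_s\in\mathbb C(Y),\qquad R_sh=s(h)R_s\ \ (h\in\mathcal A),\qquad R_s^2\in\mathbb C(Y)^\times.$$
Write $R_sg=cg$. Then $c\,s(c)\in\mathbb C(Y)^\times$, so $c$ is a monomial times an element of $\mathbb C(Y)$. The reflection $s$ acts trivially on monomials modulo powers of $Y$. Hence this monomial is a power of $Y$, and $T_sg\in\mathbb C[Y^{\pm1}]g$.

It follows that $\Pi_\rho=\mathcal A_\rho g$ is stable under $\mathcal H_\rho$ and that $\Pi\cong\bigotimes_\rho\Pi_\rho$. By (g), each $\Pi_\rho$ is induced from a character of one of the listed subalgebras.

### Step 4: identifying the character

Choose $g$ to be the tensor product of the inducing vectors. Let $T$ be one of $T_1,T_n,T_0'$, and suppose that $Tg=cg$ for a scalar $c$. The algebra $\langle\mathcal A,T\rangle$ is $\mathcal A\oplus\mathcal AT$. So $\Pi$ has a non-zero map to the module coinduced from a character $\chi$ of this algebra if and only if $\chi(T)=c$.

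If $n\ge2$, then $\Pi$ maps onto $\pi_1$. Hence $T_1$ acts on $g$ by $-1$, and by the braid relations so do $T_2,\dots,T_{n-1}$. This settles type $A$.

In type $\tilde C_n$, it shows that $\Pi_\rho$ is one of the four modules $I_j(c)$. On the inducing vector of $I_0(c)$, the element $T_0'$ acts by $c$. By (7), the test representations that are quotients of $\Pi$ are as follows:

| $\Pi_\rho$ | $I_n(-1)$ | $I_n(q_n)$ | $I_0(-1)$ | $I_0(q_0)$ |
|---|---|---|---|---|
| quotients among $\pi_\pm$ | both | neither | only $\pi_+$ | only $\pi_-$ |

Comparing this with (e) and (8) proves Theorem B. ∎
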